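\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\xt}{\xi^{\mathrm{tan}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Uniform Classification of Edges, Corners and Vertices\\ using Compactly Supported Shearlets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the size of the coefficients of a piecewise smooth function on $\R^d$, $d\ge2$, with respect to compactly supported shearlets. At a point where $k$ faces with normals $\mathbf n_1,\dots,\mathbf n_k$ meet transversally, and in the direction $\sum_j\lambda_j\mathbf n_j$, the size at scale $a$ is
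\[
a^{\frac{d-1}{4}}\prod_{j=1}^k\frac{\sqrt a}{\sqrt a+|\lambda_j|}.
\]
The upper and lower bounds are uniform in the function, the point, the scale and the direction. For $d=2,3$ they hold for individual coefficients of one complex-valued generator, and no real-valued generator has this property. In every dimension, and for every non-degenerate generator, they hold for the largest of finitely many neighboring coefficients of a discrete system. This extends the uniform estimates of Kutyniok and Petersen from regular boundary points to corners, separating curves and vertices. As a consequence, each of these sets can be located up to a distance $O(\sqrt a)$ from the single scale $a$. We also find the exact rate at corners of every finite order.
\end{abstract}

\noindent{\bf Keywords.} Shearlets, Edge classification, Corner detection, Uniform estimates, Piecewise smooth functions.

\section{Introduction}

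The shape of an object in an image is described by the set along which the intensity jumps. This set usually has parts of several dimensions. A planar region has smooth arcs and corners, and a solid has faces, curves separating the faces, and vertices. To recognize the object, one has to \emph{detect} the jump set and to \emph{classify} its points according to the part they belong to.

The shearlet transform $\SH_\psi f(a,s,p)$ tests $f$ against a thin plate of thickness $a$, with orientation $s$ and position $p$. Different parts of the jump set produce different rates of decay as $a\to0$. Since only finitely many scales can be observed, such rates are most useful when they come with upper and lower bounds whose constants do not depend on $f$, $s$ and $p$. In this paper we prove such bounds for singularities of every codimension.

\subsection{Related Work}

Resolution of the wavefront set was established for curvelets in \cite{CD} and for shearlets in \cite{KL,Grohs}. The first two of these papers also analyze the corners of polygons. Guo, Labate and Lim \cite{GLL,GL09,GL12} classified the points of piecewise smooth boundaries in 2D and 3D with band-limited shearlets. Their results concern a fixed point and a fixed direction.

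The work closest to ours is that of Kutyniok and Petersen \cite{KP}, who treat $f=\chi_S$ with compactly supported shearlets for $d=2,3$. Their main results, Theorems 3.11 and 4.8, give uniform two-sided bounds of order $a^{(d+1)/4}$ at regular boundary points which keep a fixed distance from corners and separating curves. The shearlet has to be aligned with the normal, in 2D up to an error $a$. At planar corners their statements concern fixed directions. For non-aligned directions in 3D they prove the upper bound $O(a^{3/2})$ on separating curves, and $O(a^2)$ at convex vertices for a restricted set of directions, without lower bounds.

Later work covers piecewise smooth intensities \cite{GL16}, separating curves of solids by means of modified shearlet systems \cite{HL}, planar edges and corners for general parabolic molecules \cite{GK}, and the curvature of smooth edges by means of bent elements \cite{LPS,Fink}. Lower bounds for discrete coefficients at smooth planar edges were proved in \cite{GL18,SPS}, and for jumps of derivatives in \cite{SP}. Caps on higher-dimensional spheres are treated in \cite{Schoppert}. We know of no earlier two-sided bound at corners, separating curves or vertices that is uniform in the direction.

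\subsection{Our Contribution}

Our main result is Theorem \ref{thm:main}. Together with its consequences, it improves the classification theorems of \cite{KP} in the following ways.

First, we obtain \emph{uniform two-sided estimates at corners, separating curves and vertices}. The formula in the abstract contains the rates $a^{3/4},a^{5/4}$ in 2D and $a,a^{3/2},a^2$ in 3D, as well as all transitions between them. The intensity need not be piecewise constant. The estimate is stronger even at regular points: the direction may be misaligned by $c\sqrt a$, and the distance to the nearest corner may be as small as $C\sqrt a$.

Second, the estimates hold in \emph{every dimension and for discrete shearlet systems}, if one takes the maximum over finitely many neighboring translates. No specially designed generator is needed for this. The only requirement beyond smoothness and vanishing moments is a mild non-degeneracy condition, which is also necessary.

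Third, uniformity in the direction leads to a \emph{classification from a single scale} (Corollary \ref{cor:single}).

Finally, we find the \emph{exact rate at corners of every finite order}. If the $N$-th derivative of a planar boundary is the first to jump, the rate is $a^{N+1/4}$. For $N=2$ this agrees with the band-limited result of \cite{GL09} and corrects a lower bound stated in \cite{KP}; see Remark \ref{rem:KP}.

The results have some limitations. We assume more smoothness of the generator than most upper bounds in \cite{KP} require, and our constants involve more derivatives of the boundary. The constants in the lower bounds come from compactness and are not explicit. Where four or more faces meet transversally, which requires $d\ge4$, we obtain exact rates of individual coefficients for each fixed direction. Whether a uniform bound holds there without the maximum over translates is left open.

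We take from \cite{KP} the method of rescaling in the spatial domain and the idea of a narrow detector generator. Complex-valued shearlets have been used in edge detection algorithms, for instance in \cite{RKK}. The transition between aligned and non-aligned directions is analogous to a stationary point approaching an endpoint in an oscillatory integral \cite{Bleistein}.

\subsection{Outline}

Section \ref{sec:shearlets} introduces the shearlet systems and constructs the detectors. Section \ref{sec:class} first treats model singularities and then derives the classification results. Section \ref{sec:opt} shows that the rates and the hypotheses of the lower bounds are sharp. The proofs of three lemmata are given in Section \ref{sec:proofs}.

\section{Shearlets}\label{sec:shearlets}

Throughout, $d\ge2$, $\Xi\ge1$ and an integer $M\ge1$ are fixed, and all constants may depend on them. We write $x=(x_1,x')\in\R\times\R^{d-1}$ and $\hat\psi(\omega)=\int\psi(x)e^{-i\omega\cdot x}dx$. The ball of radius $R$ about $p$ is $B_R(p)$, and $B_R=B_R(0)$. In any Euclidean space, $O_k=\{z:z_1,\dots,z_k\ge0\}$, so that $O_0$ is the whole space. Integration over $\R^0$ means evaluation at $0$.

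\subsection{Construction in Arbitrary Dimension}

\begin{definition}
A \emph{shearlet of order $M$} is a function $\psi=\partial_1^M\theta$ with $\theta\in C_c^M(\R^d;\mathbb C)$. For $0\le j\le M$ we denote its $j$-th primitive by $\psi^{[j]}=\partial_1^{M-j}\theta$.
\end{definition}

For $a\in(0,1]$ and $s\in\R^{d-1}$, let $A_ax=(ax_1,\sqrt a\,x')$ and $S_sx=(x_1+s\cdot x',x')$. The \emph{direction} of $s$ is $\xi=\xi(s)=(1,-s)$. We set
\[
\psi_{a,s,p}(x)=a^{-\frac{d+1}4}\psi\big(A_a^{-1}S_s^{-1}(x-p)\big)
=a^{-\frac{d+1}4}\psi\Big(\frac{\xi\cdot(x-p)}a,\frac{(x-p)'}{\sqrt a}\Big)
\]
and $\SH_\psi f(a,s,p)=\int\psi_{a,s,p}\,f$, where $f$ is a locally integrable function or a locally finite measure. Omitting the complex conjugate only amounts to replacing $\psi$ by $\bar\psi$.

We always take $|s|_\infty\le\Xi$, so that $1\le|\xi|\le\sqrt d\,\Xi$. As in cone-adapted systems, the remaining directions are reached by permuting the coordinates. If $\supp\theta\subset B_R$, then
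\begin{equation}\label{eq:support}
\supp\psi_{a,s,p}\subset B_{2\sqrt d\,\Xi R\sqrt a}(p).
\end{equation}
Since $S_sA_ae_1=ae_1$, integrating by parts $M$ times gives
\begin{equation}\label{eq:smooth}
|\SH_\psi f_0(a,s,p)|\le a^{\frac{d+1}4+M}\|\theta\|_1\|f_0\|_{C^M}\qquad\text{for }f_0\in C^M(\R^d).
\end{equation}

To describe neighboring coefficients, let $\psi^{b,u}(x)=\psi(S_b^{-1}x-u)$ for $b\in\R^{d-1}$ and $u\in\R^d$. This is again a shearlet of order $M$. The identity $A_aS_b=S_{\sqrt a\,b}A_a$ yields
\begin{equation}\label{eq:neighbor}
(\psi^{b,u})_{a,s,p}=\psi_{a,\tilde s,\,p+S_{\tilde s}A_au},\qquad\tilde s=s+\sqrt a\,b.
\end{equation}

\begin{definition}
An \emph{$(\eta,R)$-stencil} is a set $(u_0+\eta\Z^d)\cap B_R$ with $u_0\in\R^d$. A shearlet $\psi$ is \emph{non-degenerate at} $b\in\R^{d-1}$ if $\hat\psi$ does not vanish identically on the line $\R(1,b)$.
\end{definition}

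Every nonzero separable shearlet $\psi^1(x_1)\phi(x')$ with $\int\phi\ne0$ is non-degenerate at every $b$. Indeed, $\hat\psi^1(\omega)\hat\phi(\omega b)$ is a product of two nonzero entire functions of $\omega$.

\subsection{Construction of Detector Shearlets}

After rescaling, all coefficients that we study become integrals of one form. Let $h_0$ be the Dirac measure at $0\in\R$. For $l\ge1$, let $h_l$ be the measure with density $t^{l-1}/(l-1)!$ on $[0,\infty)$. Then $h_l'=h_{l-1}$ in the sense of distributions. For $m\in\N_0^k$ and $\nu\ge k$, let $h_m$ be the product of $h_{m_1},\dots,h_{m_k}$ and Lebesgue measure on $\R^{\nu-k}$. For $\sigma\in\R^\nu$ and functions of $(t,w)\in\R\times\R^\nu$, put
\[
J^m_\sigma(G)=\int G(\sigma\cdot w,w)\,dh_m(w),\qquad
\|\Theta\|_{(M)}=\max_{|\beta|\le M}\ \sup_{t,w}\ e^{|w|}\,|\partial^\beta\Theta(t,w)|.
\]
For $I\subset\{1,\dots,k\}$, we obtain $m^I$ from $m$ by setting the entries with index in $I$ to zero. We also write $\mathbf 1_k=(1,\dots,1)\in\N^k$.

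\begin{lemma}\label{lem:parts}
\begin{enumerate}
\item[(a)] Let $\alpha\in\N_0^\nu$ satisfy $|\alpha|\le M$ and $\alpha_j\le m_j$ for $j\le k$. Then, with $C=C(m,\nu,M)$,
\[
|J^m_\sigma(\partial_t^M\Theta)|\le C\|\Theta\|_{(M)}\prod_{j=1}^\nu(1+|\sigma_j|)^{-\alpha_j}.
\]
\item[(b)] Let $M\ge|m|+1$. Suppose that $\sup_n\|\Theta_n\|_{(M)}<\infty$ and $\Theta_n\to\Theta$ in $C^M_{\rm loc}$. Let $I\subset\{1,\dots,k\}$, and suppose that $|\sigma_{n,j}|\to\infty$ for $j\in I$, while $\sigma_{n,j}\to\sigma_j\in\R$ for all other $j\le\nu$. Put $\sigma_j=0$ for $j\in I$ and $r=\sum_{j\in I}m_j$. Then
\[
\prod_{j\in I}(-\sigma_{n,j})^{m_j}\;J^m_{\sigma_n}(\partial_t^M\Theta_n)\longrightarrow J^{m^I}_\sigma(\partial_t^{M-r}\Theta).
\]
\end{enumerate}
\end{lemma}

The next lemma says that the Fourier transform of a centered Gaussian, restricted to a half-line or a quadrant, has no real zero. This is why one generator suffices in dimensions two and three.

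\begin{lemma}\label{lem:gauss}
Let $T$ be an injective linear map on $\R^\nu$, let $l\le\nu$, and let $\sigma\in\R^l\times\{0\}$. If $l\le2$ or $\sigma=0$, then
\[
\int_{O_l}e^{i\sigma\cdot w}e^{-|Tw|^2/2}\,dw\ne0.
\]
\end{lemma}

Both lemmata are proved in Subsection \ref{sec:proofs2}.

\begin{definition}\label{def:detector}
Let $\Lambda\ge1$. A shearlet $\psi$ of order $M$ is a \emph{$\Lambda$-detector} if
\begin{equation}\label{eq:detector}
\int_{O_l}\psi^{[j]}\big(\sigma\cdot v+Q(v),Tv\big)\,dv\ne0
\end{equation}
whenever the following conditions hold:
\begin{enumerate}
\item[(1)] $0\le l\le\nu\le d-1$ and $0\le j\le M-l-1$;
\item[(2)] $Q$ is a real quadratic form on $\R^\nu$ with $|Q(v)|\le\Lambda|v|^2$;
\item[(3)] $T:\R^\nu\to\R^{d-1}$ is linear with $\Lambda^{-1}|v|\le|Tv|\le\Lambda|v|$;
\item[(4)] $\sigma\in\R^l\times\{0\}\subset\R^\nu$, and either $l\le2$ or $\sigma=0$.
\end{enumerate}
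\end{definition}

\begin{theorem}\label{thm:detector}
Let $\zeta\in C_c^\infty(\R)$ be equal to $1$ near $0$, and let
\[
\theta_\delta(x)=\zeta(\delta x_1)\,e^{ix_1}\,\zeta(|x'|)\,e^{-|x'|^2/(2\delta^2)}.
\]
For every $\Lambda\ge1$ and all sufficiently small $\delta>0$, the shearlet $\partial_1^M\theta_\delta$ is a $\Lambda$-detector.
\end{theorem}

\begin{proof}
Otherwise \eqref{eq:detector} fails for a sequence $\delta_n\to0$ and data $\sigma_n,Q_n,T_n$. After passing to a subsequence, $l,\nu,j$ are fixed, $T_n$ converges to an injective map $T$, and each entry of $\delta_n\sigma_n$ converges in $[-\infty,\infty]$. Let $I$ be the set of indices with an infinite limit. The substitution $v=\delta_nw$ gives $J^{\mathbf 1_l}_{\delta_n\sigma_n}(\partial_t^{M-j}\Theta_n)=0$, where
\[
\Theta_n(t,w)=\zeta\big(\delta_nt+\delta_n^3Q_n(w)\big)\,e^{i(t+\delta_n^2Q_n(w))}\,\zeta(\delta_n|T_nw|)\,e^{-|T_nw|^2/2}.
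\]
Each derivative of $\Theta_n$ is bounded by a fixed polynomial in $|w|$ times $e^{-|w|^2/(2\Lambda^2)}$. Moreover, $\Theta_n\to e^{it}e^{-|Tw|^2/2}$ in $C^M_{\rm loc}$. Since $M-j\ge l+1$, Lemma \ref{lem:parts}(b) applies with $M-j$ in place of $M$. It yields
\[
i^{M-j-|I|}\int e^{i\sigma\cdot w}e^{-|Tw|^2/2}\,dh_{(\mathbf 1_l)^I}(w)=0
\]
for some $\sigma\in\R^l\times\{0\}$, and $\sigma=0$ if $l>2$. This contradicts Lemma \ref{lem:gauss}, applied on the subspace where the coordinates with index in $I$ vanish.
\end{proof}

\section{Detection and Classification}\label{sec:class}

We first prove four propositions about a single singularity given in a chart. Theorem \ref{thm:main} then combines them in a form that does not refer to coordinates.

\subsection{Model Singularities}

\begin{definition}
Let $\rho\ge1$. A \emph{$\rho$-chart} is a $C^{M+2}$ diffeomorphism $\Phi$ of $\R^d$ such that $\|(D\Phi)^{-1}\|\le\rho$ and $\|D^j\Phi\|\le\rho$ for $1\le j\le M+2$, in operator norm. For $1\le k\le d$, a \emph{$\rho$-model of type $m\in\N_0^k$} is a measure $\mu$ of the form
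\[
\int\varphi\,d\mu=\int\varphi(\Phi(z))\,g(z)\,dh_m(z),
\]
where $\Phi$ is a $\rho$-chart and the amplitude $g$ satisfies $\|g\|_{C^M}\le\rho$.
\end{definition}

The main example is $g_1\chi_{\Phi(O_k)}$, which has type $\mathbf 1_k$ and amplitude $(g_1\circ\Phi)|\det D\Phi|$. Entries $m_j\ge2$ describe jumps of derivatives, and entries $m_j=0$ describe measures on submanifolds. For a model and a shear $s$ we write
\[
\lambda=D\Phi(0)^T\xi(s),\qquad\kappa=\frac{d-1}4+\frac{|m|-k}2,\qquad
\E_\mu(a,s)=a^\kappa\prod_{j=1}^k\Big(1+\frac{|\lambda_j|}{\sqrt a}\Big)^{-m_j}.
\]
We also put $\Lambda_\rho=\sqrt d\,\Xi\rho$.

\begin{proposition}\label{prop:upper}
Let $\mu$ be a $\rho$-model of type $m$, and let $\psi=\partial_1^M\theta$ be a shearlet with $\supp\theta\subset B_R$. Let $\alpha\in\N_0^d$ satisfy $|\alpha|\le M$ and $\alpha_j\le m_j$ for $j\le k$. If $|p-\Phi(0)|\le R\sqrt a$, then
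\[
|\SH_\psi\mu(a,s,p)|\le C(\rho,m,R)\,\|\theta\|_{C^M}\,a^\kappa\prod_{j=1}^d\Big(1+\frac{|\lambda_j|}{\sqrt a}\Big)^{-\alpha_j}.
\]
\end{proposition}

\begin{proof}
We substitute $z=\sqrt a\,w$, which multiplies $h_m$ by $a^{(|m|+d-k)/2}$. Since $\Phi^{-1}$ is $\rho$-Lipschitz, \eqref{eq:support} shows that the integrand vanishes for $|w|>3\Lambda_\rho R$. Fix $\zeta_0\in C_c^\infty(\R^d)$ equal to $1$ on $B_{3\Lambda_\rho R}$. Then
\begin{equation}\label{eq:rescale}
\SH_\psi\mu(a,s,p)=a^\kappa J^m_{\lambda/\sqrt a}(\partial_t^M\Theta),\qquad
\Theta(t,w)=\zeta_0(w)\,g(\sqrt a\,w)\,\theta\big(t+\tau+q(w),Y(w)\big),
\end{equation}
where
\[
\tau=\frac{\xi\cdot(\Phi(0)-p)}a,\quad
q(w)=\frac{\xi\cdot\big(\Phi(\sqrt a\,w)-\Phi(0)-\sqrt a\,D\Phi(0)w\big)}a,\quad
Y(w)=\frac{(\Phi(\sqrt a\,w)-p)'}{\sqrt a}.
\]
By Taylor's theorem, $q$, $Y$ and their derivatives up to order $M$ are bounded on $\supp\zeta_0$ in terms of $\rho$ and $R$. The norm $\|\Theta\|_{(M)}$ does not depend on $\tau$. Hence $\|\Theta\|_{(M)}\le C\|\theta\|_{C^M}$, and Lemma \ref{lem:parts}(a) gives the claim.
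\end{proof}

Next we compute limits. To obtain uniform bounds later, we let all the data vary with the scale.

\begin{proposition}\label{prop:limit}
Let $M\ge|m|+1$, $a_n\to0$ and $s_n\to s$. Let $\mu_n$ be $\rho$-models of type $m$ with
\[
D\Phi_n(0)\to L,\qquad D^2\Phi_n(0)\to H,\qquad g_n(0)\to g_*.
\]
Let $\psi_n=\partial_1^M\theta_n$ and $\psi=\partial_1^M\theta$, where $\theta_n\to\theta$ in $C^M$ with supports in a common ball. Put $\sigma_n=D\Phi_n(0)^T\xi(s_n)/\sqrt{a_n}$. Assume that $\sigma_{n,j}\to0$ for $j>k$, and that $\sigma_n$, $I$, $\sigma$ and $r$ are as in Lemma \ref{lem:parts}(b). Then, with $Q(w)=\frac12\xi(s)\cdot H[w,w]$,
\begin{equation}\label{eq:limit}
a_n^{-\kappa}\prod_{j\in I}(-\sigma_{n,j})^{m_j}\;\SH_{\psi_n}\mu_n(a_n,s_n,\Phi_n(0))
\longrightarrow g_*\int\psi^{[r]}\big(\sigma\cdot w+Q(w),(Lw)'\big)\,dh_{m^I}(w).
\end{equation}
The set $I$ is not empty. The measure $h_{m^I}$ is supported in $V_I=\{w:w_j=0\text{ for }j\in I\}$, and on this subspace
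\begin{equation}\label{eq:conditioned}
|Q(w)|\le\Lambda_\rho|w|^2,\qquad\Lambda_\rho^{-1}|w|\le|(Lw)'|\le\Lambda_\rho|w|.
\end{equation}
\end{proposition}

\begin{proof}
Since $|\sigma_n|\ge1/(\rho\sqrt{a_n})$, the set $I$ is not empty. For $j\notin I$ we have $\xi\cdot Le_j=\lim\sqrt{a_n}\,\sigma_{n,j}=0$, so $LV_I\subset\xi^\perp$. Every $x\in\xi^\perp$ satisfies $x_1=s\cdot x'$ and hence $|x|\le|\xi||x'|$. Together with the bounds on the charts, this proves \eqref{eq:conditioned}.

Now use \eqref{eq:rescale}, with $\tau=0$. By Taylor's theorem, $q_n\to Q$, $Y_n\to(L\,\cdot)'$ and $g_n(\sqrt{a_n}\,\cdot)\to g_*$ in $C^M$ on $\supp\zeta_0$. Thus $\Theta_n$ is bounded in $\|\cdot\|_{(M)}$ and converges in $C^M$ to $g_*\zeta_0(w)\theta(t+Q(w),(Lw)')$. Lemma \ref{lem:parts}(b) gives \eqref{eq:limit} with an additional factor $\zeta_0(w)$ in the integrand. This factor can be dropped, because by \eqref{eq:conditioned} the integrand vanishes on $V_I$ for $|w|>\Lambda_\rho R$.
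\end{proof}

In the situation of Proposition \ref{prop:limit}, the quotient $|\SH_{\psi_n}\mu_n|/\E_{\mu_n}$ converges to a positive multiple of the modulus of the right-hand side of \eqref{eq:limit}. Moreover, every sequence of $\rho$-models, scales and shears with $a_n\to0$ and $\sigma_{n,j}\to0$ for $j>k$ has a subsequence to which the proposition applies. To prove a uniform lower bound, it therefore suffices to show that the limits do not vanish.

\begin{proposition}\label{prop:pointwise}
Let $k\le3$ and $M\ge k+1$, and let $\psi$ be a $\Lambda_\rho$-detector. There is $c>0$ such that
\[
|\SH_\psi\mu(a,s,\Phi(0))|\ge c\,\E_\mu(a,s)
\]
for all $\rho$-models of type $\mathbf 1_k$ with $|g(0)|\ge1/\rho$, all $a\le c$, and all $s$ with $|\lambda_j|\le c\sqrt a$ for $j>k$.
\end{proposition}

\begin{proof}
Otherwise take a counterexample for each $c=1/n$, and pass to a subsequence as above. Then $g_*\ne0$, so the integral in \eqref{eq:limit} vanishes. This integral has the form \eqref{eq:detector} with $\nu=d-|I|$, $l=k-|I|$ and $j=|I|$. Since $I\ne\emptyset$, we have $\nu\le d-1$ and $l\le2$. Also $j+l+1=k+1\le M$. In view of \eqref{eq:conditioned}, this contradicts Definition \ref{def:detector}.
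\end{proof}

For a general generator, an individual limit can vanish. We now show that this cannot happen for all translates at once.

\begin{proposition}\label{prop:stencil}
Let $m\in\N_0^k$ and $M\ge|m|+1$. Let $\psi$ be a shearlet of order $M$ which is non-degenerate at every point of a compact set $\mathcal B\subset\R^{d-1}$. There are $c,R>0$ such that
\[
\max_{u\in U}|\SH_{\psi^{b,u}}\mu(a,s,\Phi(0))|\ge c\,\E_\mu(a,s)
\]
for all $b\in\mathcal B$, all $(\eta,R)$-stencils $U$ with $\eta\le c$, all $\rho$-models of type $m$ with $|g(0)|\ge1/\rho$, all $a\le c$, and all $s$ with $|\lambda_j|\le c\sqrt a$ for $j>k$.
\end{proposition}

\begin{proof}
Suppose that there is a counterexample for each pair $c=1/n$, $R=n$. Pass to a subsequence along which the data converge as in Proposition \ref{prop:limit} and $b_n\to b\in\mathcal B$. Every $u\in\R^d$ is the limit of points $u_n\in U_n$, so we can apply that proposition to $\psi_n=\psi^{b_n,u_n}$.

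Identify $V_I$ with $\R^\nu$. On this space write $h=h_{m^I}$, $P(w)=\sigma\cdot w+Q(w)$ and $Tw=(Lw)'$. Put $\vartheta=\psi^{[r]}\circ S_b^{-1}$. Since $y=S_bu$ ranges over $\R^d$, we obtain
\begin{equation}\label{eq:allzero}
\int\vartheta\big(P(w)-y_1,Tw-y'\big)\,dh(w)=0\qquad\text{for all }y\in\R^d.
\end{equation}
By non-degeneracy, there is $\omega\ne0$ with $\hat\vartheta(\omega,0)=(i\omega)^{-r}\hat\psi(\omega,\omega b)\ne0$. Let $W$ be the orthogonal complement of the range of $T$ in $\R^{d-1}$, and define
\[
\beta(v)=\int_\R\int_W e^{-i\omega t}\,\vartheta(t,-Tv-z)\,dz\,dt,\qquad v\in\R^\nu.
\]
As $T$ is injective, $\beta$ is continuous with compact support, and $\hat\beta(0)$ is a positive multiple of $\hat\vartheta(\omega,0)$. In \eqref{eq:allzero} take $y'=Tv+z$, multiply by $e^{i\omega y_1}$, and integrate over $y_1\in\R$ and $z\in W$. For fixed $v$ the integrand has compact support in $(w,y_1,z)$, so Fubini's theorem gives
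\[
\beta*(e^{i\omega P}h)=0.
\]
If $\nu=0$, this already contradicts $\hat\beta(0)\ne0$. If $\nu\ge1$, it shows that the Fourier transform of the tempered distribution $e^{i\omega P}h$ vanishes near the origin.

This property is preserved by differential operators with polynomial coefficients, because they act on the Fourier side as operators of the same kind. We have
\[
(\partial_j-i\omega\,\partial_jP)(e^{i\omega P}h)=e^{i\omega P}\partial_jh.
\]
Apply this operator $m_j$ times for each $j\in\{1,\dots,k\}\setminus I$. The result is the tensor product of a Dirac measure at $0$ with $e^{i\omega Q(0,w'')}$, where $w''=(w_{k+1},\dots,w_d)$. Here we used that $\sigma_j=0$ for $j>k$.

After a rotation of $w''$, this distribution is a tensor product of factors $\delta_0$, $1$ and $e^{i\gamma t^2}$ with real $\gamma\ne0$. Their Fourier transforms are nonzero multiples of $1$, $\delta_0$ and $e^{-it^2/(4\gamma)}$, respectively. Each has $0$ in its support, and hence so does their tensor product. This is a contradiction.
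\end{proof}

\subsection{Classification of Edges}

\begin{definition}
For $\rho\ge1$, the class $\F_\rho$ consists of the functions $f$ on $\R^d$ which, on every ball of radius $1/\rho$, agree almost everywhere with a function
\[
g_0+g_1\chi_{\Phi(O_K)}.
\]
Here $0\le K\le d$, $\Phi$ is a $\rho$-chart, $\|g_0\|_{C^M},\|g_1\|_{C^M}\le\rho$, and $|g_1|\ge1/\rho$. The \emph{depth} of a point $p$ in such a ball is $0$ if $p\notin\Phi(O_K)$. Otherwise it is the number of zeros among the first $K$ coordinates of $\Phi^{-1}(p)$. We denote by $\Sigma_l$ the set of points of depth at least $l$.
\end{definition}

In such a ball the jump set of $f$ is $\partial\Phi(O_K)$. At a point of depth $k\ge1$ its tangent cone has exactly $k$ facets, with linearly independent unit normals $\mathbf n_1,\dots,\mathbf n_k$. Hence the depth, and the normals up to sign and order, do not depend on the representation. In 3D, points on faces have depth $1$, points on separating curves have depth $2$, and vertices with three faces have depth $3$. We use the convention $\dist(p,\emptyset)=\infty$.

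If $S$ is a compact domain which is a smooth manifold with corners, then $\chi_S\in\F_\rho$ for some $\rho$. Since $g_1$ may be negative, reentrant planar corners are also allowed. Vertices with more than $d$ faces and tangential corners are treated in Subsection \ref{sec:higher}.

The following lemma reduces this class to models. It is proved in Subsection \ref{sec:proofs3}.

\begin{lemma}\label{lem:local}
For every $\rho$ there is $\rho'\ge\rho$ with the following property. Let $f\in\F_\rho$, $0\le k\le d$, $0<\varepsilon<1/(\sqrt d\rho^3)$, and $\dist(p,\Sigma_{k+1})>\sqrt d\rho^2\varepsilon$. Then $f=f_0+\mu$ on $B_\varepsilon(p)$, where $\|f_0\|_{C^M}\le\rho'$, and $\mu$ is either zero or a $\rho'$-model of type $\mathbf 1_l$ with $1\le l\le k$ and $|\Phi(0)-p|\le\sqrt d\rho^2\varepsilon$.

If $p$ has depth $k\ge1$, one can arrange that $l=k$, $\Phi(0)=p$, $|g(0)|\ge1/\rho'$, and that the rows of $D\Phi(0)^{-1}$ are $\pm\mathbf n_1,\dots,\pm\mathbf n_k$, followed by an orthonormal basis of their orthogonal complement.
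\end{lemma}

At a point $p$ of depth $k\ge1$, we decompose the direction of the shearlet as
\[
\xi(s)=\lambda_1\mathbf n_1+\dots+\lambda_k\mathbf n_k+\xt,\qquad\xt\perp\mathbf n_1,\dots,\mathbf n_k,
\]
and define
\[
\E(a,s,p)=a^{\frac{d-1}4}\prod_{j=1}^k\frac{\sqrt a}{\sqrt a+|\lambda_j|}.
\]

\begin{theorem}\label{thm:main}
Let $M\ge d+1$ and $\rho\ge1$, and put $\Lambda=\Lambda_{\rho'}$. Let $\psi$ be a shearlet of order $M$. There are $a_0,c,C>0$ such that the following holds for all $f\in\F_\rho$, all $a\le a_0$, all $|s|_\infty\le\Xi$, and all points $p$ of depth $k\ge1$ with $\dist(p,\Sigma_{k+1})>C\sqrt a$.
\begin{enumerate}
\item[(i)] We have
\[
|\SH_\psi f(a,s,p)|\le C\,\E(a,s,p)\Big(1+\frac{|\xt|}{\sqrt a}\Big)^{-(M-k)}.
\]
\item[(ii)] Let $\psi$ be a $\Lambda$-detector, and let $k\le3$, which always holds for $d=2,3$. If $|\xt|\le c\sqrt a$, then
\[
c\,\E(a,s,p)\le|\SH_\psi f(a,s,p)|\le C\,\E(a,s,p).
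\]
\item[(iii)] Let $\psi$ be a $\Lambda$-detector, and let $k$ be arbitrary. If $\xt=0$ and exactly $r$ of the $\lambda_j$ are nonzero, then
\[
\lim_{a\to0^+}a^{-\frac{d-1}4-\frac r2}\,\SH_\psi f(a,s,p)
\]
exists and is not zero.
\item[(iv)] Let $\psi$ be non-degenerate at every point of a compact set $\mathcal B$, on which the constants may now depend, and let $k$ be arbitrary. There is $R>0$, depending only on $\psi,\rho,\mathcal B$, such that for $|\xt|\le c\sqrt a$, every $\tilde s\in s+\sqrt a\,\mathcal B$ and every $(\eta,R)$-stencil $U$ with $\eta\le c$,
\[
c\,\E(a,s,p)\le\max_{u\in U}\big|\SH_\psi f(a,\tilde s,p+S_{\tilde s}A_au)\big|\le C\,\E(a,s,p).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (iv), first take $R$ from Proposition \ref{prop:stencil}, applied with $\rho'$ and $m=\mathbf 1_k$, and use the largest value for $1\le k\le d$. The functions $\theta$ and $\theta(S_b^{-1}\cdot-u)$, with $b\in\mathcal B$ and $|u|\le R$, are bounded in $C^M$ and supported in a common ball. By \eqref{eq:support} and \eqref{eq:neighbor}, all shearlets in the statement are therefore supported in $B_\varepsilon(p)$, where $\varepsilon=C'\sqrt a$ for a constant $C'$.

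If $C$ is large and $a_0$ is small, Lemma \ref{lem:local} gives $f=f_0+\mu$ on this ball. In the chart from that lemma, the first $k$ entries of $D\Phi(0)^T\xi$ are $\pm\lambda_1,\dots,\pm\lambda_k$. The remaining entries are the coordinates of $\xt$ in an orthonormal basis. In particular, $\E_\mu(a,s)=\E(a,s,p)$.

Since these entries are bounded, the right-hand side of (i) is at least a constant times $a^{(d-1)/4+M/2}$. By \eqref{eq:smooth}, the contribution of $f_0$ is smaller than this by a positive power of $a$. It thus suffices to prove the four assertions for $\mu$.

For (i), apply Proposition \ref{prop:upper} with $\alpha_j=1$ for $j\le k$. If $k<d$, put the remaining weight $M-k$ on an index $j>k$ for which the entry of $D\Phi(0)^T\xi$ has the largest modulus. The same proposition gives the upper bounds in (ii) and (iv). The lower bounds are Propositions \ref{prop:pointwise} and \ref{prop:stencil}.

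For (iii), apply Proposition \ref{prop:limit} with constant data and an arbitrary sequence $a_n\to0$. Then $I=\{j\le k:\lambda_j\ne0\}$ and $\sigma=0$. Up to a sign, the limit equals
\[
g(0)\prod_{j\in I}\lambda_j^{-1}\int\psi^{[r]}\big(Q(w),(Lw)'\big)\,dh_{(\mathbf 1_k)^I}(w).
\]
This is nonzero by \eqref{eq:conditioned} and Definition \ref{def:detector}, used with $l=k-r$, $j=r$ and $\sigma=0$.
\end{proof}

\begin{remark}
The usual discrete shearlet system with sampling constant $\eta$, see \cite{KKL} for $d=2$, uses the scales $a=2^{-j}$, the shears $\tilde s\in\sqrt a\,\Z^{d-1}$ and the positions $\eta S_{\tilde s}A_a\Z^d$. Take $\mathcal B=[-\frac12,\frac12]^{d-1}$. Then $s+\sqrt a\,\mathcal B$ always contains one of these shears. The vectors $u$ for which $p+S_{\tilde s}A_au$ is one of these positions form a translate of $\eta\Z^d$. Hence, for small $\eta$, part (iv) is a two-sided estimate for the coefficients of the discrete system.
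\end{remark}

\subsection{Classification from a Single Scale}

Let $M\ge d+1$, and define a response $\mathcal R(a,\xi(s),p)$ in one of two ways:
\begin{enumerate}
\item[(1)] $\mathcal R=|\SH_\psi f(a,s,p)|$, where $d\le3$ and $\psi$ is a detector as in Theorem \ref{thm:main}(ii);
\item[(2)] $\mathcal R=\max_{u\in U}|\SH_\psi f(a,s,p+S_sA_au)|$, where $d$ is arbitrary, and $\psi$ and $U$ are as in Theorem \ref{thm:main}(iv) with $\mathcal B=\{0\}$.
\end{enumerate}
To define $\mathcal R(a,\xi,p)$ for an arbitrary $\xi\ne0$, permute the coordinates of $\R^d$ so that an entry of $\xi$ of largest modulus comes first, and divide $\xi$ by that entry. The class $\F_\rho$ is invariant under such permutations. For $1\le l\le d$, put
\[
\mathcal R_l(a,p)=\sup_{\dim V=l}\ \inf_{\xi\in V\setminus\{0\}}\mathcal R(a,\xi,p),
\]
where $V$ runs through the linear subspaces of $\R^d$.

\begin{corollary}\label{cor:single}
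There are $a_1,c_1,C_1>0$ such that, for all $f\in\F_\rho$, $a\le a_1$ and $1\le l\le d$, each of the sets
\[
\Sigma_l\qquad\text{and}\qquad D_l(a)=\big\{p\in\R^d:\mathcal R_l(a,p)\ge c_1a^{\frac{d-1}4+\frac l2}\big\}
\]
lies within distance $C_1\sqrt a$ of the other.
\end{corollary}

\begin{proof}
Let $C$ be the constant of Theorem \ref{thm:main}, and start from a point of $\Sigma_l$. As long as there is a point of greater depth within distance $2C\sqrt a$, move to it. After at most $d$ moves we reach a point $p^*$ of depth $k\ge l$ to which the theorem applies. Let $V$ be the span of $l$ of the normals at $p^*$. For $\xi\in V$ we have $\xt=0$, and at most $l$ of the $\lambda_j$ are nonzero. Hence $\E$ is at least a constant times $a^{(d-1)/4+l/2}$. If $c_1$ is small enough, it follows that $p^*\in D_l(a)$.

Conversely, let $\dist(p,\Sigma_l)>C_1\sqrt a$ with $C_1$ large. By Lemma \ref{lem:local}, $f=f_0+\mu$ on the supports of the shearlets involved. Here $\mu$ is zero, or a model of type $\mathbf 1_k$ with $k<l$ and $|\Phi(0)-p|=O(\sqrt a)$. In the second case, every subspace $V$ of dimension $l$ contains a vector $\xi\ne0$ orthogonal to $\partial_1\Phi(0),\dots,\partial_k\Phi(0)$. After $\xi$ is normalized as above, there is $j>k$ with $|\xi\cdot\partial_j\Phi(0)|\ge1/(\sqrt d\rho')$. Proposition \ref{prop:upper} with $\alpha=Me_j$, together with \eqref{eq:smooth}, gives
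\[
\mathcal R_l(a,p)\le C''a^{\frac{d-1}4+\frac M2}.
\]
If $\mu=0$, this follows from \eqref{eq:smooth} alone. Since $M>l$, we get $p\notin D_l(a)$ once $a_1$ is small enough.
\end{proof}

For example, with a detector shearlet the vertices of a solid are found by testing whether the smallest coefficient over all directions is at least $c_1a^2$ in modulus.

\subsection{Corners of Higher Order and Junctions}\label{sec:higher}

We now let two faces meet tangentially.

\begin{theorem}\label{thm:higher}
Let $N\ge2$ and $M\ge2N+1$, and let $\psi$ be a shearlet of order $M$. Let $\Phi$ be a $\rho$-chart, $p=\Phi(0)$, $\gamma\in C_c^\infty(\R^{d-1};\R)$, and $g_0,g_1\in C_c^M(\R^d)$. Suppose that near $p$
\[
f=g_0+g_1\chi_{\Phi(Z)},\qquad Z=\{z:z_1\ge\gamma(z')\max(z_2,0)^N\}.
\]
Put $L=D\Phi(0)$, $\lambda=L^T\xi(s)$ and $Q(w)=\frac12\xi(s)\cdot D^2\Phi(0)[w,w]$. If $\lambda_2\ne0$ and $\lambda_j=0$ for $j>2$, then
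\[
\lim_{a\to0^+}a^{-\frac{d-1}4-N}\SH_\psi f(a,s,p)
=\frac{(-1)^NN!\,\gamma(0)\,g_1(p)\,|\det L|}{\lambda_2^{N+1}}
\int_{\{w_1=w_2=0\}}\psi^{[N+1]}\big(Q(w),(Lw)'\big)\,dw.
\]
If $\psi$ is a $\Lambda_\rho$-detector and $\gamma(0)g_1(p)\ne0$, the limit is not zero.
\end{theorem}

\begin{proof}
For $0\le t\le1$, let $K_t(z)=(z_1+t\gamma(z')z_2^N,z')$. For $F\in C_c(\R^d)$ we have
\[
\int_ZF\,dz=\int_{O_1}F\,dz-\int_0^1\int_{z_2>0}\gamma(z')\,z_2^N\,F(K_t(0,z'))\,dz'\,dt.
\]
Put $G=(g_1\circ\Phi)|\det D\Phi|$. Near $p$ we obtain
\[
f=g_0+g_1\chi_{\Phi(O_1)}-\int_0^1\mu_t\,dt,
\]
where $\mu_t$ is the model of type $(0,N+1)$ with chart $\Phi\circ K_t$ and amplitude $N!\,\gamma\cdot(G\circ K_t)$. These models satisfy bounds independent of $t$.

By \eqref{eq:smooth} and Proposition \ref{prop:upper} with $\alpha=Me_2$, the first two terms contribute $O(a^{(d-1)/4+M/2})$. This is negligible because $M>2N$.

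For $\mu_t$ we have $\kappa=\frac{d-1}4+\frac{N-1}2$. Moreover, $DK_t(0)$ is the identity and $K_t$ fixes $\{z_2=0\}$ pointwise. So $L$, $\lambda$ and the restriction of $Q$ to $\{w_1=w_2=0\}$ are the same for all $t$. Apply Proposition \ref{prop:limit}, in which $2\in I$, $r=N+1$, $m^I=(0,0)$ and $\sigma=0$. It shows that $-a^{-(d-1)/4-N}\SH_\psi\mu_t(a,s,p)$ has the stated limit for every $t$. By Proposition \ref{prop:upper} this quantity is bounded uniformly in $a$ and $t$, so we may integrate over $t$. The last assertion is \eqref{eq:detector} with $l=0$ and $j=N+1$.
\end{proof}

For $d=2$ the integral is $\psi^{[N+1]}(0)$, which equals $i^{M-N-1}$ for the shearlets of Theorem \ref{thm:detector}. Suppose that a planar boundary is, over its tangent line at $p$, the graph of a function which is smooth on either side of $p$, and whose one-sided derivatives first differ at order $N$. Straightening one branch gives the situation of Theorem \ref{thm:higher}, and $N!\gamma(0)$ is the jump of the $N$-th derivative. The rate is thus exactly $a^{N+1/4}$ in every non-normal direction, and the limit is proportional to the jump. By linearity, the same rate holds at the cusp $O_1\setminus Z$ when $\gamma(0)>0$.

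Linearity also gives the rate at vertices with any number of faces, and at junctions of several regions.

\begin{proposition}\label{prop:junction}
Let $\psi$ be a shearlet of order $M\ge d+1$. Suppose that near $p$ we have a finite sum $f=g_0+\sum_{i\ge1}g_i\chi_{\Phi_i(O_d)}$, with $g_i\in C_c^M(\R^d)$ and charts satisfying $\Phi_i(0)=p$. If all the numbers $\xi\cdot\partial_j\Phi_i(0)$ are nonzero, then
\[
\lim_{a\to0^+}a^{-\frac{3d-1}4}\SH_\psi f(a,s,p)
=(-1)^d\,\psi^{[d]}(0)\sum_{i\ge1}\frac{g_i(p)\,|\det D\Phi_i(0)|}{\prod_{j=1}^d\xi\cdot\partial_j\Phi_i(0)}.
\]
Assume in addition that $\psi$ is a detector, that $g_i(p)>0$ for $i\ge1$, and that the open cone
\[
\Gamma=\{\xi:\xi\cdot\partial_j\Phi_i(0)>0\text{ for all }i,j\}
\]
is not empty. Then the limit is nonzero whenever $\xi(s)\in\Gamma\cup(-\Gamma)$, and also for all $s$ outside a proper algebraic subset of $\R^{d-1}$.
\end{proposition}

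\begin{proof}
Apply \eqref{eq:smooth} to $g_0$, and Proposition \ref{prop:limit} with $I=\{1,\dots,d\}$ to each of the other terms. A detector satisfies $\psi^{[d]}(0)\ne0$, by \eqref{eq:detector} with $\nu=0$. The sum is a homogeneous rational function of $\xi$ which is positive on $\Gamma$. In particular, it does not vanish identically on $\{\xi_1=1\}$.
\end{proof}

The summands are the familiar Laplace transforms of simplicial cones. By triangulation, the proposition applies to every vertex of a convex polytope and to its images under diffeomorphisms. In particular, the bound $O(a^2)$ of \cite[Theorem 4.8(iv)]{KP} is attained at the apex of a pyramid.

\begin{remark}\label{rem:KP}
Two lower bounds in the arXiv version of \cite[Theorem 3.11]{KP} cannot hold as stated. Part (ii)(3) asserts the exact rate $a^{7/4}$ at corners of the second type. Its hypotheses admit smooth generators of order $5$, for which Theorem \ref{thm:higher} gives $O(a^{9/4})$. Part (ii)(2) asserts the exact rate $a^{5/4}$ at corners of the first type for $\psi=\psi^1\otimes\phi^1$ with $\phi^1(0)=0$. For such generators of order $3$ we have $\psi^{[2]}(0)=0$, so the limit in Proposition \ref{prop:junction} is zero. The corresponding upper bounds in \cite{KP} are not affected.
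\end{remark}

\section{Optimality}\label{sec:opt}

In \cite[Section 5]{KP}, the rate at regular points is shown to be the only possible uniform rate. Theorem \ref{thm:main}(iv) gives a counterpart at points of every depth. Indeed, every nonzero shearlet of order $M\ge d+1$ is non-degenerate at some $b$, since the lines $\R(1,b)$ fill a dense subset of $\R^d$. Whenever $\xt=0$, it therefore has a coefficient of size $\E(a,s,p)$ whose shear and position are within $O(\sqrt a)$ of $(s,p)$. In this sense, no choice of generator improves on $\E$.

It remains to examine the hypotheses of the two lower bounds. The next result shows that non-degeneracy is necessary in Theorem \ref{thm:main}(iv), and that the generator in Theorem \ref{thm:main}(ii) cannot be real-valued. Note that $\chi_{O_1}$ and $\chi_{O_2}$ belong to every class $\F_\rho$, and that they agree locally with the characteristic function of a cube.

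\begin{theorem}
Let $\psi$ be a shearlet of order $M\ge d+1$.
\begin{enumerate}
\item[(i)] If $\psi$ is degenerate at $b$, then $\SH_{\psi^{b,u}}\chi_{O_1}(a,0,0)=0$ for all $a$ and $u$.
\item[(ii)] If $\psi$ is real-valued and $f=\chi_{O_2}$, then
\[
\lim_{a\to0^+}\ \inf_{s:\ \xt=0}\ \frac{|\SH_\psi f(a,s,0)|}{\E(a,s,0)}=0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The Fourier transform of $x_1\mapsto\int\psi^{b,u}(x_1,x')\,dx'$ has modulus $|\hat\psi(\omega,\omega b)|=0$. Hence this function vanishes. Since $\chi_{O_1}$ depends only on $x_1$, the claim follows.

(ii) Let $s_t=(t,0,\dots,0)$ for $-1\le t\le1$. Then $\xt=0$, $\lambda_1=1$ and $\lambda_2=-t$. Proposition \ref{prop:limit} with $\Phi=\mathrm{id}$ gives
\[
\lim_{a\to0^+}a^{-\frac{d+3}4}\SH_\psi f(a,s_{\pm1},0)=\mp c_\psi,\qquad
c_\psi=\int_{\R^{d-2}}\psi^{[2]}(0,0,v)\,dv.
\]
If $c_\psi=0$, the quotient tends to zero at $s_1$. If $c_\psi\ne0$, then for every small $a$ the real continuous function $t\mapsto\SH_\psi f(a,s_t,0)$ changes sign on $[-1,1]$, and so it has a zero.
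\end{proof}

For a real-valued image, the real and imaginary parts of a detector form a pair of real generators with a joint uniform lower bound. For $d=2,3$, the least number of real generators with this property is therefore exactly two.

\section{Proofs}\label{sec:proofs}

\subsection{Lemmata from Section \ref{sec:shearlets}}\label{sec:proofs2}

\subsubsection{Proof of Lemma \ref{lem:parts}}

We prove both parts for all values of $M$ at once, including $M=0$ in (a). Integrate the derivative $\partial_{w_j}\big[(\partial_t^{M-1}\Theta)(\sigma\cdot w,w)\big]$ against $h_m$. If $j\le k$ and $m_j\ge1$, then $\partial_jh_m=h_{m-e_j}$, and we obtain
\begin{equation}\label{eq:parts}
-\sigma_jJ^m_\sigma(\partial_t^M\Theta)=J^m_\sigma(\partial_t^{M-1}\partial_{w_j}\Theta)+J^{m-e_j}_\sigma(\partial_t^{M-1}\Theta).
\end{equation}
If $j>k$, then $\partial_jh_m=0$, and \eqref{eq:parts} holds without its last term.

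(a) We use induction on $|\alpha|$. The case $\alpha=0$ holds because $\int e^{-|w|}dh_m<\infty$. If $\alpha_j\ge1$, the induction hypothesis with $\alpha-e_j$ applies to $J^m_\sigma(\partial_t^M\Theta)$. With $M-1$ in place of $M$, it also applies to the terms on the right of \eqref{eq:parts}. Adding these estimates bounds $(1+|\sigma_j|)|J^m_\sigma(\partial_t^M\Theta)|$ as required.

(b) We use induction on $r$. If $r=0$, then $m=m^I$, and $\sigma_n\cdot w\to\sigma\cdot w$ on the support of $h_m$. The claim follows by dominated convergence.

If $r\ge1$, choose $j\in I$ with $m_j\ge1$. Multiply \eqref{eq:parts}, for $\sigma_n$ and $\Theta_n$, by
\[
\Pi_n=(-\sigma_{n,j})^{-1}\prod_{i\in I}(-\sigma_{n,i})^{m_i}.
\]
The left-hand side becomes the expression whose limit we seek. Since $M-1\ge|m|$, part (a) with $\alpha=(m,0)$ shows that the first term on the right is $O(|\sigma_{n,j}|^{-1})$. The second term converges to $J^{m^I}_\sigma(\partial_t^{M-r}\Theta)$, by the induction hypothesis for $m-e_j$ and $M-1$. \qed

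\subsubsection{Proof of Lemma \ref{lem:gauss}}

For $\sigma=0$ the integrand is positive. Otherwise, integrating out $w_{l+1},\dots,w_\nu$ leaves a positive multiple of a centered Gaussian on $\R^l$, so we may assume $\nu=l\in\{1,2\}$. For $l=1$, the real part of the integral is half the Fourier transform of a centered Gaussian, which is positive.

Let $l=2$. After scaling the two variables, and $\sigma$ accordingly, the integral is a positive multiple of the expectation
\[
F=\mathbb E\big[e^{i\sigma\cdot X}\chi_{O_2}(X)\big],
\]
where $X_1,X_2$ are jointly normal with mean $0$, variance $1$ and correlation $\varrho\in(-1,1)$. We first locate the zeros of $\operatorname{Im}F$. Almost surely $\chi_{O_2}(X)-\chi_{O_2}(-X)=\frac12(\sgn X_1+\sgn X_2)$. Since $X$ and $-X$ have the same law,
\[
2i\operatorname{Im}F=\frac12\sum_{j=1}^2\mathbb E\big[\sgn(X_j)\,e^{i\sigma\cdot X}\big].
\]
Put $y_1=\sigma_1+\varrho\sigma_2$ and $y_2=\sigma_2+\varrho\sigma_1$, and let $v$ be the variance of $\sigma\cdot X$. Then $\sigma\cdot X-y_jX_j$ is independent of $X_j$ and has variance $v-y_j^2$. Moreover,
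\[
\int_0^\infty\sin(yx)\,e^{-x^2/2}dx=e^{-y^2/2}\int_0^ye^{t^2/2}dt,
\]
because both sides solve $u'=1-yu$ with $u(0)=0$. It follows that
\[
\operatorname{Im}F=\frac{e^{-v/2}}{2\sqrt{2\pi}}\Big(\int_0^{y_1}e^{t^2/2}dt+\int_0^{y_2}e^{t^2/2}dt\Big).
\]
The function $y\mapsto\int_0^ye^{t^2/2}dt$ is odd and strictly increasing. So $\operatorname{Im}F$ vanishes only if $y_1+y_2=(1+\varrho)(\sigma_1+\sigma_2)=0$.

It remains to treat $\sigma_2=-\sigma_1$. The variables $X_1-X_2$ and $X_1+X_2$ are independent, and $X\in O_2$ if and only if $X_1+X_2\ge|X_1-X_2|$. Hence there are $\alpha,\beta>0$ such that $F$ is a positive multiple of
\[
\int_\R e^{i\sigma_1x}e^{-\alpha x^2}\int_{|x|}^\infty e^{-\beta y^2}dy\,dx.
\]
Integrating $e^{-\beta|\cdot|^2}$ in polar coordinates over a half-plane at distance $|x|$ from the origin gives the identity known as Craig's formula,
\[
\int_{|x|}^\infty e^{-\beta y^2}dy=\frac1{\sqrt{\pi\beta}}\int_0^{\pi/2}e^{-\beta x^2/\sin^2t}\,dt.
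\]
Thus $F$ is an integral, with positive weight, of Fourier transforms of centered Gaussians. Therefore $F>0$. \qed

\subsection{Lemmata from Section \ref{sec:class}}\label{sec:proofs3}

\subsubsection{Proof of Lemma \ref{lem:local}}

Write $f=g_0+g_1\chi_{\Psi(O_K)}$ on $B_{1/\rho}(p)$, with a $\rho$-chart $\Psi$, and let $z=\Psi^{-1}(p)$. Then $\Psi^{-1}(B_\varepsilon(p))\subset B_{\rho\varepsilon}(z)$. If $z_j<-\rho\varepsilon$ for some $j\le K$, then $f=g_0$ on $B_\varepsilon(p)$.

Otherwise let $\mathcal J=\{j\le K:|z_j|\le\rho\varepsilon\}$. The inequalities defining $O_K$ whose index is not in $\mathcal J$ hold throughout $B_{\rho\varepsilon}(z)$. If $\mathcal J$ is empty, then $f=g_0+g_1$ on $B_\varepsilon(p)$. If not, let $z^0\in O_K$ arise from $z$ by setting the coordinates with index in $\mathcal J$ to zero. The point $\Psi(z^0)$ lies within distance $\sqrt d\rho^2\varepsilon<1/\rho$ of $p$ and has depth $l=|\mathcal J|$. By hypothesis, $l\le k$.

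Let $\Phi$ be $\Psi(z^0+\cdot)$, with the variables reordered so that those in $\mathcal J$ come first. Then $f=g_0+g_1\chi_{\Phi(O_l)}$ on $B_\varepsilon(p)$. The amplitude $(g_1\circ\Phi)|\det D\Phi|$ is bounded in $C^M$, and its modulus is bounded below, in terms of $\rho$. This proves the first assertion.

If $p$ has depth $k\ge1$, then $\mathcal J$ contains the $k$ indices $j\le K$ with $z_j=0$. Hence $l=k$ and $z^0=z$. The first $k$ rows of $D\Phi(0)^{-1}$ are normal to the faces at $p$. Let $\mathcal N$ be the matrix whose first $k$ rows are these rows divided by their lengths, and whose other rows are an orthonormal basis of their orthogonal complement. Both $\mathcal N$ and $\mathcal N^{-1}$ are bounded in terms of $\rho$.

The first $k$ rows of $\mathcal ND\Phi(0)$ are positive multiples of $e_1^T,\dots,e_k^T$, so this matrix maps $O_k$ onto itself. We may therefore replace $\Phi$ by $\Phi\circ(\mathcal ND\Phi(0))^{-1}$, whose derivative at $0$ is $\mathcal N^{-1}$. This changes the bounds on the chart and the amplitude only by factors depending on $\rho$. \qed

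\end{document}
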